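\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\val}[1]{[#1]}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\yd}{\operatorname{yd}}
\newcommand{\comb}[1]{\langle #1\rangle}
\newcommand{\KB}{K}
\newcommand{\KBop}{K^{\mathrm{op}}}

\begin{document}

\title{Smallest Convergent Presentations of the Theory of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The convergent rewriting system found by Knuth and Bendix for the theory of
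  groups has ten rules. We show that no convergent system on the same signature
  has fewer. In fact, their system and its mirror image are the only finite
  reduced convergent presentations of groups by a product, an inverse and a
  unit, whatever the termination ordering. We then let the signature vary, and
  allow any operations defined by words in which no variable is repeated, such
  as divisions or the operation $xy^{-1}z$. The least number of rules is then
  exactly five, and it is exactly seven if product and inverse are required to
  belong to the signature. Finally, although groups can be axiomatized by a
  single equation, no signature admits a convergent presentation with a single
  rule.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A convergent presentation of an algebraic theory does more than axiomatize it:
it also selects one term in each equivalence class. This usually requires many
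more rules than there are axioms, and we determine here how many are needed for
the theory of groups. We make no assumption on the way the rules are obtained. In
particular, we do not fix a termination ordering, and we do not suppose that
normal forms resemble the usual ones.

Let us recall the situation. Write $x\cdot y$, $\ol x$ and $e$ for product,
inverse and unit. Knuth and Bendix~\cite{KB} completed the three usual axioms of
groups into the following convergent system, which we call~$\KB$:
\begin{align*}
  e\cdot x&\to x & x\cdot\ol x&\to e & \ol e&\to e\\
  x\cdot e&\to x & \ol x\cdot x&\to e & \ol{\ol x}&\to x\\
  (x\cdot y)\cdot z&\to x\cdot(y\cdot z) & x\cdot(\ol x\cdot y)&\to y
    & \ol{x\cdot y}&\to\ol y\cdot\ol x\\
  && \ol x\cdot(x\cdot y)&\to y
\end{align*}
Is there a convergent system for groups with fewer than ten rules? We recall
this question being attributed to Curien, although we have not located the
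original reference. None of the ten rules can simply be removed, but this does
not answer it. A reduced convergent system is only known to be unique once a
reduction ordering has been chosen~\cite{Metivier}, and another ordering could
lead to other normal forms.

The question has a second part, because a theory does not come with a preferred
signature. Groups can be defined from division alone~\cite{HN}, and completion
has been run on such axiomatizations, sometimes after introducing new
symbols~\cite{KZ}. The choice of operations does matter. If we take as primitive
the unit and the ternary operation $p(x,y,z)=xy^{-1}z$ of the theory of
heaps~\cite{Baer}, five rules are enough:
\begin{equation}
  \label{eq:heap}
  \begin{aligned}
    p(x,x,y)&\to y &\qquad p(p(x,y,z),u,v)&\to p(x,y,p(z,u,v))\\
    p(x,y,y)&\to x & p(x,p(y,z,u),v)&\to p(x,u,p(z,y,v))\\
    p(x,y,p(y,z,u))&\to p(x,z,u)
  \end{aligned}
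\end{equation}
These rules are orientations of familiar identities of heaps. We claim no
novelty for them, only for the fact that they are optimal.

The closest earlier work is homological. Malbos and Mimram~\cite{MM} extract
from a convergent system a lower bound on the number of rules of any equivalent
system, on any signature. Ikebuchi~\cite{Ikebuchi} sharpens it for a fixed
signature and recovers the fact, going back to Tarski~\cite{Tarski}, that groups
need two axioms on the standard one; see also~\cite{Ikebuchi2}. These bounds
hold for all presentations, convergent or not. They therefore cannot exceed two
on the standard signature, where two axioms suffice~\cite{Tarski,Neumann}, nor
one when the signature is free to vary~\cite{HN}. We know of no better bound for
convergent presentations.

We prove the following. Call a signature \emph{read-once} when each of its
operations is defined by a word in which no variable is repeated.
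\begin{itemize}
\item On the standard signature, ten rules are necessary. Moreover, $\KB$ and
  its mirror image are the only finite reduced convergent presentations
  (Theorem~\ref{thm:ten}).
\item Over all read-once signatures, the least number of rules is five
  (Theorem~\ref{thm:five}). It is seven for those containing the product and the
  inverse (Corollary~\ref{cor:seven}).
\item On any signature, at least two rules are necessary
  (Proposition~\ref{prop:two}).
\end{itemize}
We do not determine the exact minimum when operations with repeated variables
are allowed.

The proofs are elementary, and concern normal forms rather than rules. Their
starting point is that a generalization of a normal term is normal. It follows
that a normal term cannot hide a cancellation, since the two cancelling letters
could be renamed at will. When there are finitely many rules, it also follows
that two letters which might cancel have to sit close to each other in the term.
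These two constraints leave very little room.

We first define convergent presentations (Section~\ref{sec:pres}) and the
minimal reducible terms that we are going to count (Section~\ref{sec:obs}). The
two constraints are established next, for read-once signatures
(Sections~\ref{sec:yield} and~\ref{sec:local}). We use them to identify the
normal forms on the standard signature (Section~\ref{sec:nf}), from which the
bound of ten follows (Section~\ref{sec:ten}). For other signatures, we count
separately the minimal reducible terms of height one (Section~\ref{sec:flat})
and of greater height (Section~\ref{sec:deep}), and finally compare the total
with the system~\eqref{eq:heap} (Section~\ref{sec:five}).

\section{Convergent presentations of groups}

\subsection{Signatures and presentations}
\label{sec:pres}

We use the standard vocabulary of term rewriting~\cite{BN}. Fix a countably
infinite set~$X$ of variables, and let $F$ be the free group on~$X$. We identify
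its elements with reduced words. A letter is \emph{positive} if it belongs
to~$X$, and \emph{negative} if it is the inverse of a variable.

\begin{defi}
  A \emph{signature}~$\Sigma$ is a set of symbols, each symbol~$f$ being given
  with an arity $n\geq0$ and a reduced word~$w_f$ in the variables
  $x_1,\ldots,x_n$. The \emph{value} $\val t\in F$ of a term~$t$ is defined by
  \[
    \val x=x
    \qquad\qquad
    \val{f(t_1,\ldots,t_n)}=w_f(\val{t_1},\ldots,\val{t_n})
  \]
  A \emph{convergent presentation} on~$\Sigma$ is a terminating and confluent
  rewriting system~$R$ such that every element of~$F$ is the value of a term,
  and two terms are convertible if and only if they have the same value.
\end{defi}

\noindent
A term is \emph{normal} when no rule applies to it, and \emph{reducible}
otherwise. Every $g\in F$ is thus the value of exactly one normal term, which we
write~$\nf(g)$. A term is \emph{linear} when no variable occurs twice in it. A
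presentation is \emph{reduced} when its right members are normal and no left
member can be rewritten by another rule.

\begin{exa}
  \label{ex:kb}
  The \emph{standard signature} consists of the product, the inverse and the
  unit, with the words $x_1x_2$, $x_1^{-1}$ and~$1$. We write
  \[
    \comb{t_1,\ldots,t_k}=t_1\cdot(t_2\cdot(\cdots(t_{k-1}\cdot t_k)))
    \qquad\qquad(k\geq1)
  \]
  and call this term the \emph{comb} with \emph{entries} $t_1,\ldots,t_k$. The
  system~$\KB$ is a reduced convergent presentation~\cite{KB}. Its normal terms
  are~$e$ and the combs whose entries have the form~$x$ or~$\ol x$ and spell a
  reduced word. Exchanging the two arguments of every product turns a convergent
  presentation into another one, its \emph{mirror image}. That of~$\KB$ is
  written~$\KBop$.
\end{exa}

\subsection{Obstructions}
\label{sec:obs}

From now on, we fix a convergent presentation~$R$. Recall that a term~$u$
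\emph{encompasses} a term~$t$ when some subterm of~$u$ is an instance of~$t$. Up
to renaming of variables, this is a partial order, in which every term has
finitely many predecessors. A term encompassed by a normal term is normal. We
borrow the following terminology from Anick~\cite{Anick}.

\begin{defi}
  An \emph{obstruction} is a reducible term which is minimal for encompassment.
  Obstructions are counted up to renaming of variables.
\end{defi}

\begin{lem}
  \label{lem:obs}
  Every reducible term encompasses an obstruction, and every obstruction is the
  left member of a rule. In particular, $R$ has at least as many rules as it has
  obstructions.
\end{lem}
\begin{proof}
  The first claim holds because encompassment is well-founded. An obstruction
  encompasses a left member, which is reducible, and so coincides with it by
  minimality.
\end{proof}

\noindent
Obstructions depend only on the set of normal terms, which is why we can forget
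about the rules. Our first constraint on this set is the following.

\begin{lem}
  \label{lem:var}
  Every variable of a normal term occurs in its value. Consequently, $\nf(1)$ is
  a constant, and it is the only normal term without variables.
\end{lem}
\begin{proof}
  If a variable of a normal term did not occur in its value, renaming it to a
  fresh one would give a second normal term with the same value. Hence $\nf(1)$
  has no variables. All terms without variables have value~$1$, so at most one
  of them is normal. Since the subterms of $\nf(1)$ are normal, it has no proper
  subterm.
\end{proof}

\noindent
We always write $e$ for this constant. Some symbols may never appear in normal
terms, and we set them aside.

\begin{defi}
  A symbol~$f$ is \emph{live} when the linear term $f(x_1,\ldots,x_n)$ is
  normal, and \emph{dead} otherwise. An obstruction is \emph{live} when all its
  symbols are. A live obstruction is \emph{flat} when the arguments of its root
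  are variables or~$e$, and \emph{deep} otherwise.
\end{defi}

\noindent
For each dead symbol~$f$, the term $f(x_1,\ldots,x_n)$ is an obstruction, and by
minimality all other obstructions are live. If $f$ is live and has positive
arity, then $f(e,\ldots,e)$ is reducible by Lemma~\ref{lem:var}, so that $f$ is
the root of a flat obstruction. In particular, a finite presentation has finitely
many live symbols. This is already enough for a first bound.

\begin{prop}
  \label{prop:two}
  On any signature, a convergent presentation has a flat obstruction and a deep
  one. It therefore has at least two rules.
\end{prop}
\begin{proof}
  The term $P(x,y)=\nf(xy)$ contains a live symbol of positive arity, which
  provides a flat obstruction. Let $d\geq1$ be the least depth at which $x$
  occurs in $P(x,y)$. The terms
  \[
    P(P(x,y),z)\qquad\text{and}\qquad P(x,P(y,z))
  \]
  have the same value. They are distinct, since the least depth of~$x$ is $2d$
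  in the first and $d$ in the second. One of them, say~$P\sigma$, thus
  encompasses an obstruction~$\ell$, which is live.

  Suppose that $\ell$ is flat. The terms substituted by~$\sigma$ are normal, so
  $\ell$ matches $f(t_1\sigma,\ldots,t_n\sigma)$ for some subterm
  $f(t_1,\ldots,t_n)$ of~$P$. On values, $\sigma$ sends $(x,y)$ to $(xy,z)$ or
  to $(x,yz)$, and is thus injective on the subgroup generated by $x$ and~$y$.
  As the $t_i$ are normal, $t_i\sigma=t_j\sigma$ implies $t_i=t_j$, and
  $t_i\sigma=e$ implies $t_i=e$. Hence $\ell$ matches $f(t_1,\ldots,t_n)$, which
  contradicts the normality of~$P$.
\end{proof}

\section{Normal forms on read-once signatures}

\subsection{Yields}
\label{sec:yield}

We now restrict to operations which use each argument at most once.

\begin{defi}
  A signature is \emph{read-once} when, for every symbol~$f$, each variable
  occurs at most once in~$w_f$.
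\end{defi}

\noindent
This covers the standard signature, both divisions and the operation~$p$ of the
introduction. In the rest of the article, the signature is read-once and $R$ is
finite.

By Lemma~\ref{lem:var}, the word of a live symbol~$f$ contains all its
variables. After permuting the arguments of~$f$, we may thus suppose that
\[
  w_f=x_1^{s_1}\cdots x_n^{s_n}
\]
for a sequence of signs $(s_1,\ldots,s_n)$, which we call the \emph{type} of~$f$.
Since normal terms have distinct values, live symbols have distinct types, and
none has type~$(+)$. Some live symbol has arity at least two, because $xy$ has a
normal form. Some live symbol has a negative sign, because $x^{-1}$ has one.

\begin{defi}
  The \emph{yield} of a term made of live symbols is the word defined by
  \[
    \yd(x)=x
    \qquad\qquad
    \yd(f(t_1,\ldots,t_n))=\yd(t_1)^{s_1}\cdots\yd(t_n)^{s_n}
  \]
  where inverses are formal and no cancellation is performed.
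\end{defi}

\noindent
The letters of the yield correspond bijectively to the leaves of the term which
are variables, and the value is obtained by reducing the yield. For normal
terms, there is nothing to reduce:

\begin{lem}
  \label{lem:reduced}
  The yield of a normal term is a reduced word.
\end{lem}
\begin{proof}
  Suppose that two consecutive letters of the yield cancel, and replace the two
  corresponding leaves by the same fresh variable~$z$. The resulting term has
  the original one as an instance, so it is normal. It contains~$z$ but its
  value does not, contradicting Lemma~\ref{lem:var}.
\end{proof}

\subsection{Locality}
\label{sec:local}

Two variables of a linear term form a \emph{sign change} when they are
consecutive in its yield and have opposite signs. Identifying them creates a
cancellation, which some rule has to detect.

\begin{lem}
  \label{lem:local}
  There is a constant~$c$ such that, for every linear normal term~$t$ and every
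  sign change $x,y$ of~$t$, the following holds.
  \begin{enumerate}
  \item There are a non-linear obstruction~$\ell$, a subterm~$s$ of~$t$, and two
    positions $q,q'$ of the same variable in~$\ell$, such that $x$ is the only
    variable of $s|_q$ and $y$ is the only variable of $s|_{q'}$.
  \item The leaves $x$ and $y$ are at depth at most~$c$ below their nearest
    common ancestor.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $t'$ be obtained from~$t$ by replacing $y$ with~$x$. It is reducible by
  Lemma~\ref{lem:reduced}, so an obstruction~$\ell$ matches it at some position.
  Let $s$ be the subterm of~$t$ at this position. The symbols of~$\ell$ agree
  with those of~$s$, and yet $\ell$ does not match~$s$. Hence some variable
  of~$\ell$ has two positions $q,q'$ for which $s|_q$ and $s|_{q'}$ are
  different, but become equal when $y$ is replaced with~$x$. Being disjoint
  subterms of a linear term, they have no variable in common. One of them thus
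  has $x$ as only variable, and the other has~$y$. This proves~(1).

  A linear normal term whose only variable is~$x$ has value $x$ or $x^{-1}$, so
  it is $x$ or $\nf(x^{-1})$. For~(2), we can therefore take for~$c$ the height
  of $\nf(x^{-1})$ plus the largest height of an obstruction. The latter exists
  because $R$ is finite.
\end{proof}

\begin{exa}
  \label{ex:local}
  The term $y\cdot\ol{\comb{x_1,\ldots,x_j}}$ has the yield
  $y\,x_j^{-1}\cdots x_1^{-1}$. Its variables $y$ and~$x_j$ form a sign change,
  their nearest common ancestor is the root, and $x_j$ is at depth $j+1$. In a
  finite presentation, this term is thus reducible when $j$ is large.
\end{exa}

\section{The standard signature}

\subsection{Determining the normal forms}
\label{sec:nf}

We state the main step in terms of live symbols, so that it can be used again in
Section~\ref{sec:five}.

\begin{prop}
  \label{prop:nf}
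  Suppose that the live symbols of positive arity are the product and the
  inverse. Then the normal terms of~$R$ are those of~$\KB$ or those of~$\KBop$.
\end{prop}
\begin{proof}
  \emph{Short words.} The terms $e\cdot x$, $x\cdot e$, $\ol e$ and $\ol{\ol x}$
  are reducible, since they have the same value as $x$ or~$e$. A normal term
  other than~$e$ thus contains neither~$e$ nor a double inverse. By
  Lemma~\ref{lem:reduced}, the term $\nf(xy^{-1})$ has two leaves, so it is
  $x\cdot\ol y$ or $\ol{y\cdot\ol x}$. The second one encompasses the first, so
  $x\cdot\ol y$ is normal. Similarly, $\nf(y^{-1}x^{-1})$ is $\ol y\cdot\ol x$
  or $\ol{x\cdot y}$, and exactly one of these two terms is normal.

  \smallskip
  \emph{Positive words.} We show that a normal term with only positive letters
  in its yield contains no inverse. If $\ol{x\cdot y}$ is reducible, inverses
  are only applied to variables in normal terms, and each of them gives a
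  negative letter. Suppose instead that $\ol y\cdot\ol x$ is reducible. Then no
  normal product has only negative letters: the two factors of a smallest such
  product would be neither variables nor products, hence would both be inverses.
  Now take a topmost inverse~$\ol u$ in a normal term with only positive
  letters. The term~$u$ has only negative letters, so it is neither a variable
  nor a product, and it is not an inverse either. This is impossible.

  It follows that $\nf(xyz)$ is one of the two bracketings of $x\cdot y\cdot z$,
  and that the other is reducible. Up to taking mirror images, we suppose that
  $(x\cdot y)\cdot z$ is reducible. Every normal term other than~$e$ is then, in
  a unique way, a comb whose entries are variables or inverses.

  \smallskip
  \emph{Inverses of products.} We show that $\ol{x\cdot y}$ is reducible. Assume
  the contrary, so that $\ol y\cdot\ol x$ is reducible. We first make the
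  following observation.
  \begin{itemize}
  \item[$(*)$] Suppose that a normal comb has at least two entries, and that its
    yield consists of positive letters followed by at least one negative letter.
    Then its last entry is an inverse and its other entries are variables.
  \end{itemize}
  Indeed, the last entry ends with a negative letter, so it is an inverse. If an
  earlier entry were an inverse, it would contain a negative letter by the
  previous paragraph, and all later letters would be negative. The last two
  entries would then be inverses, and their product would be reducible.

  For $k\geq1$, consider the two distinct terms
  \[
    A_k=y\cdot\ol{\comb{x_1,\ldots,x_k}}
    \qquad\qquad
    B_k=\ol{\comb{x_1,\ldots,x_k,\ol y}}
  \]
  which both have the value $y\,x_k^{-1}\cdots x_1^{-1}$. We have seen that
  $A_1$ is normal, and $A_k$ is reducible for large~$k$ by
  Example~\ref{ex:local}. Let $j\geq2$ be the least index for which $A_j$ is
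  reducible. For $1\leq k<j$, the term $A_k$ is normal, and therefore $B_k$ is
  reducible.

  Take a normal term~$t$ whose yield consists of $j$ positive letters followed
  by $j$ negative ones. If $t$ is an inverse, its argument is a product with a
  yield of the same form, so we may suppose that $t$ is a product. By~$(*)$,
  \[
    t=\comb{y_1,\ldots,y_i,\ol u}
    \qquad\text{with}\qquad 1\leq i\leq j
  \]
  where the yield of~$u$ consists of $j$ positive letters followed by $j-i$
  negative ones. The term~$u$ is neither a variable nor an inverse, so it is a
  comb with $k+1$ entries, for some $k\geq1$. If $k+1\geq j$, the subterm
  $y_i\cdot\ol u$ of~$t$ is an instance of~$A_j$, which is impossible. Hence
  $k+1<j$. If $i=j$, then $u$ has only positive letters, so its entries are $j$
  variables, which is again impossible. Hence $i<j$, and $(*)$ shows that
  $\ol u$ is an instance of~$B_k$. Since $B_k$ is reducible, we have a
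  contradiction.

  \smallskip
  \emph{Conclusion.} In a normal term, inverses are thus only applied to
  variables. By Lemma~\ref{lem:reduced} and Example~\ref{ex:kb}, every normal
  term of~$R$ is then a normal term of~$\KB$. Both sets contain exactly one term
  of each value, so they are equal.
\end{proof}

\subsection{Ten rules are necessary}
\label{sec:ten}

We can now answer the first question of the introduction.

\begin{thm}
  \label{thm:ten}
  Every convergent presentation of groups on the standard signature has at least
  ten rules. If it is finite, its left members include the ten left members
  of~$\KB$ or those of~$\KBop$. If it is finite and reduced, it is $\KB$ or
  $\KBop$, up to renaming of variables.
\end{thm}
\begin{proof}
  We may suppose that the presentation~$R$ is finite. The product and the
  inverse are live, since they occur in $\nf(xy)$ and $\nf(x^{-1})$
  respectively. By Proposition~\ref{prop:nf}, up to taking mirror images, $R$
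  has the same normal terms as~$\KB$, and therefore the same obstructions. No
  left member of~$\KB$ encompasses another one, so by Lemma~\ref{lem:obs} these
  obstructions are the ten left members of~$\KB$, and they are left members
  of~$R$. If $R$ is reduced, it has no other left member, it has only one rule
  for each of them, and the right member of this rule is the normal term with
  the same value. Hence $R=\KB$.
\end{proof}

\begin{rem}
  Knuth and Bendix observed that completion goes on forever when the rule for
  $\ol{x\cdot y}$ is oriented the other way~\cite{KB}. The theorem shows that no
  change of ordering or of strategy can avoid this, since $\ol y\cdot\ol x$ is
  normal in every finite convergent presentation on the standard signature.
\end{rem}

\begin{rem}
  The proof of Proposition~\ref{prop:nf} uses termination only through the
  existence of normal forms. The theorem therefore also holds for systems which
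  are merely confluent and weakly normalizing.
\end{rem}

\section{Changing the signature}

We return to a finite convergent presentation~$R$ on an arbitrary read-once
signature. There is no longer a short list of possible normal forms, and we
count obstructions directly.

\subsection{Flat obstructions}
\label{sec:flat}

Here we make real use of termination. The \emph{shape} of a term is the term
obtained by replacing all its variables with~$e$.

\begin{lem}
  \label{lem:shape}
  If two distinct terms have the same value and the same shape, both are
  reducible.
\end{lem}
\begin{proof}
  If one of them were normal, the other would rewrite to it in at least one
  step. Their common shape would then rewrite to itself in at least one step.
\end{proof}

\begin{lem}
  \label{lem:flat}
  A live symbol of arity at least two is the root of at least two flat
  obstructions. It is the root of at least three, unless it is binary or has
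  type $(+,-,+)$.
\end{lem}
\begin{proof}
  Let $f$ have type $(s_1,\ldots,s_n)$, and consider two consecutive positions
  $j$ and~$j+1$. In the terms below, the arguments which are not displayed are
  distinct variables other than~$x$.
  \begin{itemize}
  \item If $s_j\neq s_{j+1}$, the term $f(\ldots,x,x,\ldots)$ is reducible by
    Lemma~\ref{lem:reduced}.
  \item If $s_j=s_{j+1}$, the terms $f(\ldots,e,x,\ldots)$ and
    $f(\ldots,x,e,\ldots)$ are both reducible by Lemma~\ref{lem:shape}.
  \end{itemize}
  These terms are obstructions, because they strictly encompass only variables,
  $e$ and $f(x_1,\ldots,x_n)$. Each pair of consecutive opposite signs thus
  gives one flat obstruction, and each maximal run of $r\geq2$ equal signs
  gives~$r$. We obtain $n-1$ of them if the signs alternate, and at least~$n$
  otherwise.

  This proves the lemma, except for the types $(+,-)$, $(-,+)$ and $(-,+,-)$.
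  For these, the terms $f(x,e)$, $f(e,x)$ and $f(e,x,e)$ respectively have the
  value~$x$, so they are reducible. They are not instances of the obstructions
  already found for~$f$, and hence provide one more.
\end{proof}

\subsection{Deep obstructions}
\label{sec:deep}

Locality forces two different kinds of deep obstructions. The first kind detects
cancellations between different levels of a term.

\begin{lem}
  \label{lem:deep-nonlinear}
  There is a deep obstruction which is not linear.
\end{lem}
\begin{proof}
  Let $m$ be larger than the arity of every live symbol, and let $t$ be the
  normal form of the alternating word $x_1x_2^{-1}x_3\cdots x_m^{\pm1}$. By
  Lemma~\ref{lem:reduced}, the term~$t$ is linear and each pair $x_i,x_{i+1}$ is
  a sign change. Suppose that all non-linear obstructions are flat. By
  Lemma~\ref{lem:local}(1), for each $i<m$ there is a subterm~$t_i$ of~$t$ with
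  one argument whose only variable is~$x_i$, and another whose only variable
  is~$x_{i+1}$. Then $t_i$ is the smallest subterm containing~$x_i$ and some
  other variable, and also the smallest one containing $x_{i+1}$ and some other
  variable. All the~$t_i$ thus coincide, and their root has at least $m$
  arguments. This contradicts the choice of~$m$.
\end{proof}

\noindent
The second kind keeps the letters of a sign change from drifting apart.

\begin{lem}
  \label{lem:deep-linear}
  There is a deep obstruction which is linear, does not contain~$e$, and whose
  root has arity at least two.
\end{lem}
\begin{proof}
  Let $c$ be the constant of Lemma~\ref{lem:local}. For a live symbol~$f$ of
  arity at least two, let $T_f$ be the linear term whose inner nodes are all
  labeled~$f$ and whose leaves are all variables at depth~$c+1$. We construct a
  linear term~$t$ with a sign change whose nearest common ancestor is the root,
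  and whose leaves are at depth greater than~$c$.

  Suppose first that some live symbol~$f$ has signs $s_j\neq s_{j+1}$, and take
  $t=T_f$. The arguments $j$ and $j+1$ of the root contribute consecutive
  factors $u$ and $u'^{-1}$ to the yield, where $u$ and~$u'$ have the same
  sequence of signs. The last letter of~$u$ and the first letter of $u'^{-1}$
  form the required sign change.

  Otherwise, some live symbol~$h$ of positive arity has only negative signs.
  Take a live symbol~$f$ of arity at least two. In the yield of~$T_f$, consider
  the two consecutive letters coming from the first and the second argument of
  the root. If their signs are opposite, take $t=T_f$. If not, let $t$ be
  obtained by replacing the second of the two leaves with $h$ applied to fresh
  variables. This replaces the corresponding letter with letters of the opposite
  sign.

  By Lemma~\ref{lem:local}(2), the term~$t$ is reducible. Let $\ell$ be an
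  obstruction that it encompasses, necessarily a live one. Since $t$ is linear
  and contains no constant, the same holds for~$\ell$. It follows that $\ell$ is
  deep, since it would otherwise be a live symbol applied to distinct variables.
  Finally, unary symbols are only applied to variables in~$t$, so the root
  of~$\ell$ is not unary.
\end{proof}

\subsection{Five rules are necessary and sufficient}
\label{sec:five}

It remains to add up, and to examine the few signatures for which the sum is too
small.

\begin{prop}
  \label{prop:five}
  The presentation~$R$ has at least five live obstructions.
\end{prop}
\begin{proof}
  Lemmas~\ref{lem:deep-nonlinear} and~\ref{lem:deep-linear} give two distinct
  deep obstructions, so we are done if there are three flat ones. Suppose that
  there are at most two. Recall that some live symbol has arity at least two,
  and that some live symbol has a negative sign. By Lemma~\ref{lem:flat}, there
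  is then only one live symbol~$f$ of positive arity, and its type is $(-,-)$,
  $(+,-)$, $(-,+)$ or $(+,-,+)$.

  \emph{Type $(-,-)$.} Both $f(x,e)$ and $f(e,x)$ are reducible, so a normal
  term other than~$e$ does not contain~$e$. By Lemma~\ref{lem:reduced}, the term
  $\nf(x^{-1})$ would then have a single leaf, and hence be a variable. This
  case does not occur.

  \emph{Type $(+,-)$.} Write $x/y$ for $f(x,y)$. The two flat obstructions are
  $x/x$ and $x/e$, so $e/z$ is normal. The term $z/(x/y)$ is normal too.
  Otherwise, the second argument of each~$f$ in a normal term would be a
  variable, only the first letter of a yield could be positive, and $xy$ would
  have no normal form. On the other hand, $e/(x/y)$ is reducible, because it has
  the same value as~$y/x$. It is therefore a deep obstruction. It is linear and
  contains~$e$, so it differs from the two already found. The type $(-,+)$ is
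  symmetric.

  \emph{Type $(+,-,+)$.} The three terms
  \[
    f(f(x,y,z),u,v)\qquad f(x,f(u,z,y),v)\qquad f(x,y,f(z,u,v))
  \]
  have the same value, so two of them are reducible. These are linear deep
  obstructions. Together with the one of Lemma~\ref{lem:deep-nonlinear} and the
  two flat ones, this makes five.
\end{proof}

\begin{thm}
  \label{thm:five}
  The least number of rules in a convergent presentation of groups on a
  read-once signature is five.
\end{thm}
\begin{proof}
  The lower bound follows from Proposition~\ref{prop:five} and
  Lemma~\ref{lem:obs}. For the upper bound, we check that~\eqref{eq:heap} is a
  convergent presentation on the signature $\{p,e\}$. Its rules preserve values.
  They strictly decrease the weight defined by
  \[
    \omega(x)=\omega(e)=1
    \qquad\qquad
    \omega(p(t,u,v))=2\omega(t)+2\omega(u)+\omega(v)
  \]
  in every context and under every substitution, so the system terminates.

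  Because of the two rules on the right of~\eqref{eq:heap}, a normal term has
  the form
  \[
    p(a_1,a_2,p(a_3,a_4,\ldots p(a_{2k-1},a_{2k},a_{2k+1})\ldots))
  \]
  with $k\geq0$ and $a_i\in X\cup\{e\}$. The three other rules say exactly that
  $a_i\neq a_{i+1}$ for all~$i$. Erasing the occurrences of $e^{\pm1}$ from
  $a_1a_2^{-1}a_3\cdots a_{2k+1}$ then leaves a reduced word, since two
  consecutive remaining letters either have distinct variables or have the same
  sign. Conversely, a nonempty reduced word arises from exactly one such
  sequence. It is obtained by inserting~$e$ between consecutive letters of the
  same sign, at the beginning if the first letter is negative, and at the end if
  the last letter is negative. The empty word arises only from the sequence~$e$.
  Every element of~$F$ is thus the value of exactly one normal term. With
  termination, this shows that the system is confluent and that terms with the
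  same value are convertible.
\end{proof}

\noindent
In practice, one may want to keep the usual operations and only add auxiliary
ones. Our counts are exact in this situation as well.

\begin{cor}
  \label{cor:seven}
  The least number of rules in a convergent presentation of groups on a
  read-once signature containing the standard one is seven.
\end{cor}
\begin{proof}
  Add to~\eqref{eq:heap} the rules $x\cdot y\to p(x,e,y)$ and
  $\ol x\to p(e,x,e)$. The normal terms are unchanged, and termination is shown
  by setting $\omega(t\cdot u)=2\omega(t)+\omega(u)+3$ and
  $\omega(\ol t)=2\omega(t)+4$. Seven rules are thus sufficient.

  For the lower bound, note that a live unary symbol~$h$ has type~$(-)$, so that
  $h(h(x))$ is a deep obstruction. It differs from those of
  Lemmas~\ref{lem:deep-nonlinear} and~\ref{lem:deep-linear}. Consequently, if
  there are two live symbols of positive arity, there are at least six live
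  obstructions: three flat and three deep ones if one of the symbols is unary,
  and four flat and two deep ones otherwise. We distinguish three cases.
  \begin{itemize}
  \item If the product and the inverse are both dead, they add two obstructions
    to the five of Proposition~\ref{prop:five}.
  \item If exactly one of them is live, there is a second live symbol of
    positive arity, since the product has no negative sign and the inverse is
    unary. We get six live obstructions, and one more for the dead symbol.
  \item Suppose that both are live. If there is no other live symbol of positive
    arity, Proposition~\ref{prop:nf} gives ten obstructions. Otherwise, such a
    symbol has arity at least two, and we get five flat obstructions and three
    deep ones.\qedhere
  \end{itemize}
\end{proof}

\section{Conclusion}

We have shown that the system of Knuth and Bendix cannot be shortened, and that
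up to mirror image it is the only finite reduced convergent presentation of
groups on its signature. Its size is nevertheless a feature of this signature
rather than of the theory: with read-once operations, the optimum drops to five
rules.

The read-once hypothesis was only used for live symbols, so our lower bounds
remain valid if arbitrary operations are added and then eliminated by the rules.
When operations with repeated variables do occur in normal forms, we only know
that the optimum lies between two and five. A leaf then accounts for several
letters of the value, and Lemma~\ref{lem:reduced} has no obvious replacement. We
leave open whether such operations can ever save a rule. It would also be
interesting to find a homological invariant which takes convergence into account
and explains the numbers obtained here.

\end{document}
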